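\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\pr}[1]{\mathsf{#1}}
\newcommand{\nil}{\mathsf{nil}}
\newcommand{\rec}[1]{\mapsto\langle #1\rangle}
\newcommand{\up}{^{\uparrow}}
\newcommand{\Sep}{\mathop{\mbox{\Large$*$}}\nolimits}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\st}{\mathfrak{s}}
\newcommand{\hp}{\mathfrak{h}}
\newcommand{\blank}{\mathtt{B}}
\newcommand{\alt}{\ \big|\ }
\allowdisplaybreaks

\title{Entailment Checking in Separation Logic with Inductive Definitions Takes Time $2^{2^{\Theta(n^2\log n)}}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Entailment between symbolic heaps is \textsf{2-EXPTIME}-complete for progressing, connected and established inductive definitions \cite{EIP20,MPZ23}, but the known bounds leave the top exponent undetermined. We show that the deterministic time complexity of the problem is $2^{2^{\Theta(n^2\log n)}}$ for inputs with $n$ symbols. More generally, it is $2^{(k!\,m)^{\Theta(k)}}$ for $O(m)$ rules with $O(k)$ variables each. The lower bounds are unconditional and hold for entailments between predicate atoms, with two record fields and no equational atoms. They come from a simulation of alternating Turing machines in which a single variable transmits $\Theta(k\log k+\log m)$ bits.
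\end{abstract}

\section{Introduction}

Separation logic \cite{Rey02} is an assertion language for programs that manipulate pointers. Its formul{\ae} describe heaps, and its separating conjunction $*$ splits a heap into disjoint parts. Verification tools mostly use \emph{symbolic heaps}, which are existentially quantified separating conjunctions of atoms, and describe unbounded data structures by inductive rules. For instance, with the rules
\[
\pr{dll}(x,y)\Leftarrow x\mapsto(y,\nil)\qquad
\pr{dll}(x,y)\Leftarrow\exists z\,.\,x\mapsto(y,z)*\pr{dll}(z,x)
\]
the atom $\pr{dll}(x,y)$ denotes a doubly linked list that starts at $x$ and is preceded by $y$.

Entailment between such formul{\ae} is undecidable \cite{AGHKO14,IRV14}. Iosif, Rogalewicz and \v{S}im\'a\v{c}ek \cite{IRS13} proved it decidable for progressing, connected and established (PCE) rules. Doubly exponential algorithms were given in \cite{KZ20,MPZ23,EIP21a}, and the bound $2^{2^{O(W^8\log n)}}$ is stated in \cite{EIP21b}, where $n$ is the size of the input and $W$ is that of its largest rule or formula. Echenim, Iosif and Peltier \cite{EIP20} proved \textsf{2-EXPTIME}-hardness. Later work treats tractable subclasses \cite{EP25} and extensions \cite{BPPS26}. These results identify the complexity class, but not the running time. To simulate a tape of length $2^N$, the reduction of \cite{EIP20} uses at least $N$ rules containing atoms with more than $N$ arguments. Hence the lower bound it yields, which is the best one we know of, is at most $2^{2^{O(\sqrt n)}}$.

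In this paper we close this gap by proving the lower bound $2^{2^{\Omega(n^2\log n)}}$, for a bounded number of rules. We also determine the trade-off between the number $m$ of rules and the number $k$ of variables per rule: the complexity is $2^{(k!\,m)^{\Theta(k)}}$. In particular, it is $2^{n^{\Theta(k)}}$ for every large fixed $k$. The main contribution is the lower bound. The matching upper bound, which we prove as well, sharpens the one stated in \cite{EIP21b}. As far as we recall, the analysis of \cite{MPZ23} already bounds the number of its abstract types by $2^{2^{O(n^2\log n)}}$, so we claim no novelty for the upper bound in terms of $n$ alone.

The overall plan of the reduction is that of \cite{EIP20}: the left-hand side generates candidate computations and the right-hand side recognizes the faulty ones. Storing a tape and its predecessor in a tree, and addressing cells by paths, is also a known technique (see, e.g., \cite{Lutz08}). The new ingredient is the way addresses are compared. Up to renaming, an atom holds only $O(k\log k+\log m)$ bits, and our addresses are $k$ times longer. We cut them into $k$ blocks and provide one long doubly linked list per block. Two branches of an unfolding enter this list from opposite ends, and each consumes a segment determined by its own block. The segments fit together only if the blocks are equal, and two variables suffice to name the place where they meet.

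\section{Separation Logic with Inductive Definitions}

We write $[i..j]$ for $\{i,\dots,j\}$. The number $\kappa\ge2$ of record fields is fixed. A \emph{term} is a variable or $\nil$. An \emph{atom} is a points-to atom $t_0\mapsto(t_1,\dots,t_\kappa)$ with \emph{source} $t_0$, a predicate atom $p(t_1,\dots,t_r)$ with \emph{root} $t_1$, or an equational atom $t\approx t'$ or $t\not\approx t'$. A \emph{formula} has the form $\exists\vec z\,.\,\alpha_1*\dots*\alpha_h$, where the $\alpha_i$ are atoms. Predicates are defined by a finite set $\cS$ of \emph{rules} $p(x_1,\dots,x_r)\Leftarrow\pi$, where the parameters $x_i$ are distinct and include the free variables of the formula $\pi$.

We fix a countably infinite set of \emph{locations}, one of which is also written $\nil$. A \emph{structure} $(\st,\hp)$ consists of a \emph{store} $\st$, mapping terms to locations with $\st(\nil)=\nil$, and a \emph{heap} $\hp$, a finite partial map from locations other than $\nil$ to $\kappa$-tuples of locations. The locations in the domain of $\hp$ are \emph{allocated}.

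\subsection{Unfolding Trees}

We present the usual semantics by unfolding trees in which all variables have been evaluated. An \emph{instance} of a rule or formula over a set $E\ni\nil$ assigns elements of $E$ to all its variables, free or bound, so that its equational atoms hold. The evaluated points-to atoms are the \emph{cells} of the instance, the evaluated predicate atoms of the body are its \emph{calls}, and the evaluated left-hand side of a rule is its \emph{head}.

\begin{definition}
An \emph{unfolding tree} of $\phi$ is a finite tree labeled by instances over the locations: an instance of $\phi$ at the root, and instances of rules elsewhere. The calls of each node must be, as a multiset, the heads of its children. The cells occurring in the tree must have pairwise distinct sources, all different from $\nil$. They form the \emph{heap} of the tree.
\end{definition}

A structure $(\st,\hp)$ is a \emph{model} of $\phi$ if $\hp$ is the heap of an unfolding tree of $\phi$ whose root agrees with $\st$ on the free variables. The \emph{entailment} $\phi\models_\cS\psi$ is valid if all models of $\phi$ are models of $\psi$. Its \emph{size} is the number of occurrences of symbols in $\phi$, $\psi$ and $\cS$. Its \emph{width} is the largest number of variables, free or bound, in a single rule or in $\phi$ and $\psi$ together.

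\section{A Decidable Class of Entailments}

\begin{definition}[\cite{IRS13,EIP20}]
A set of rules is \emph{PCE} if each of its rules $p(x_1,\dots,x_r)\Leftarrow\exists\vec z\,.\,\pi$, with $\pi$ quantifier-free, is:
\begin{enumerate}
\item \emph{progressing}: $\pi$ has exactly one points-to atom, of the form $x_1\mapsto(t_1,\dots,t_\kappa)$;
\item \emph{connected}: the root of each predicate atom of $\pi$ is one of $t_1,\dots,t_\kappa$;
\item \emph{established}: in each model of $\pi$, the values of $\vec z$ are allocated.
\end{enumerate}
A PCE entailment is \emph{plain} if it has the form $p(x)\models_\cS q(x)$ and $\cS$ has no equational atom.
\end{definition}

The following bound is the one that the reduction will match. Note that $(k!\,m)^k=2^{\Theta(k^2\log k+k\log m)}$.

\begin{theorem}\label{thm:upper}
PCE entailments of size $n$ and width $k\ge2$, with $m\ge1$ rules, can be decided in time $2^{(k!\,m)^{O(k)}}\cdot n^{O(1)}$.
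\end{theorem}

The rest of this section proves the theorem. We may drop the quantifiers of $\phi$ after renaming its bound variables. We may also assume that $\phi$ and $\psi$ contain no points-to atom, by adding a predicate that defines a single cell. Then each non-root node of an unfolding tree has exactly one cell. Each node has at most $k$ children, because its calls have distinct roots other than $\nil$. Let $X$ consist of $\nil$ and the free variables of $\phi$ and $\psi$.

\subsection{Models as Labeled Trees}

Consider a model $(\st,\hp)$ of $\phi$ and an unfolding tree witnessing it. The \emph{bag} $B_w$ of a node $w$ consists of $\st(X)$ and the values of the variables at $w$, so $|B_w|\le2k+1$. The edge above $w$ \emph{carries} $\st(X)$ and the arguments of the head of $w$. The next lemma is a form of the treewidth bound of \cite{IRS13}.

\begin{lemma}\label{lem:bags}
The nodes whose bags contain a location $\ell$ are connected by edges that carry $\ell$.
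\end{lemma}
\begin{proof}
This is clear if $\ell\in\st(X)$. Otherwise, suppose that there are several components, and choose a component $K$ in which $\ell$ is not allocated. Replace $\ell$ by a fresh location $\ell'$ in the instances labeling $K$. Equational atoms remain true and no source changes. Calls still agree with heads, since an edge with exactly one end in $K$ does not carry $\ell$. We obtain an unfolding tree in which $\ell'$ is not allocated. The topmost node of $K$ is not the root, and $\ell'$ does not occur in its head. So $\ell'$ is the value of an existential variable of its rule, which contradicts establishment.
\end{proof}

A \emph{gluing} on a tree consists of a finite set $E_w$ for each node $w$ and, for each non-root $w$, an injective partial map from $E_w$ to the set of its parent. Its \emph{points} are obtained from the disjoint union of the $E_w$ by identifying elements with their images. As the maps are injective and follow the edges of a tree, distinct elements of the same $E_w$ give distinct points. If each node marks some of its elements, a deterministic bottom-up automaton can check that no point is marked twice: it remembers which elements of $E_w$ have been marked at or below $w$.

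A \emph{skeleton} is a finite tree whose nodes are labeled by a rule (by $\phi$ at the root), together with a partition of its variables and of $X$ that satisfies its equational atoms. We write $B_w$ for the set of classes at $w$. There must be one child per call, with the same predicate, and the arguments of the call together with $X$ must have the same equality pattern in both nodes. This defines a gluing of the sets $B_w$. We finally require that no source is $\nil$ and that no point is the source of two cells.

Naming its points by distinct locations turns a skeleton into an unfolding tree of $\phi$, with a store on $X$. By Lemma~\ref{lem:bags}, every model of $\phi$ arises in this way. The choice of names does not affect the truth of $\psi$. Skeletons use $m\cdot2^{O(k\log k)}$ labels and are recognized by a deterministic tree automaton with $m\cdot2^{O(k\log k)}$ states.

\subsection{Certificates for the Right-hand Side}

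\begin{definition}\label{def:cert}
Let $N=(3k+1)(k+1)$. A \emph{certificate} for a skeleton consists of:
\begin{enumerate}
\item a gluing of sets $E_w\supseteq B_w$ with $|E_w|\le N$, which extends that of the skeleton and keeps the points of the skeleton distinct;
\item an instance $I_w$ over each $E_w$; at the root it is an instance of $\psi$ that agrees with the skeleton on $X$, and elsewhere it is an instance of a rule with the same cell as $w$;
\item linear orders on the sets $B_w$, which agree on the elements carried by each edge, such that at each non-root $w$ the source of the cell precedes the roots of the calls of $I_w$ (these roots lie in $B_w$ by connectivity);
\item formal sums $D_w$ of at most $3k+1$ predicate atoms with coefficients $\pm1$, whose arguments lie in the domain of the gluing map of $w$, such that
\[
D_w=\mathrm{head}(I_w)-\sum\mathrm{calls}(I_w)+\sum_{w'\text{ child of }w}D_{w'}.
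\]
Here $D_{w'}$ is transported by the gluing map. At the root there is no head, and $D_w=0$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:cert}
The structure of a skeleton is a model of $\psi$ if and only if the skeleton has a certificate.
\end{lemma}
\begin{proof}
``$\Rightarrow$'' Take an unfolding tree $U$ of $\psi$ for this structure. Let $I_w$ be the instance of $U$ with the same cell as $w$, or the root instance of $U$ if $w$ is the root. Let $Y$ be the set of values of the variables of $\psi$. Order the locations linearly so that sources increase along the branches of $U$, and restrict this order to each bag.

Define $D_w$ by the equation in (4). Each allocated location $\ell$ is the root of exactly one head of $U$ and of exactly one call, and these are the same atom $A_\ell$. It occurs in $D_w$ only if exactly one of the two lies in the subtree of $w$, and then its coefficient is $\pm1$. In that case either the call is made by $\psi$, so that $\ell\in Y$, or $\ell$ occurs in bags on both sides of the edge above $w$, which then carries $\ell$ by Lemma~\ref{lem:bags}. Thus $D_w$ has at most $3k+1$ terms, and it vanishes at the root.

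Let $E_w$ consist of $B_w$, the values used by $I_w$, and the arguments of $A_\ell$ for all allocated $\ell\in B_w\cup Y$. Then $|E_w|\le N$. Gluing equal locations in adjacent sets gives a certificate.

``$\Leftarrow$'' By (1), we can name the points of the certificate by distinct locations, keeping the names of the points of the skeleton. Each $I_w$ becomes an instance over the locations, and their cells form the given heap. Summing the equations in (4) shows that the multiset of all heads equals that of all calls. The heads are distinct, so each non-root instance has a unique caller.

Two linear orders that agree on their common elements have a common linear extension. Adding the bags one at a time along the tree, we get a linear order that extends all those in (3). Hence the caller relation is acyclic, and it arranges the $I_w$ into an unfolding tree of $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
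We may take $E_w\setminus B_w\subseteq[1..N]$ and use in $D_w$ only predicates that have a rule. The data of a certificate at one node then consist of $O(k)$ rule or predicate names and $O(k^2)$ numbers bounded by $O(N)$. There are $(k!\,m)^{O(k)}$ possibilities. All conditions relate a node to its children, except that the points of the skeleton must stay distinct. This is checked by marking the root bag and the elements of each other $B_w$ that are not carried by the edge above $w$, since each point of the skeleton gets exactly one such mark.

So the skeletons, and those having a certificate, are recognized by tree automata with $R=(k!\,m)^{O(k)}$ states, over trees of degree at most $k$. By Lemma~\ref{lem:cert}, the entailment is valid if and only if the first language is included in the second. The subset construction decides this in time $2^{O(kR)}\cdot n^{O(1)}$.
\end{proof}

\section{Alternating Turing Machines}

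An \emph{alternating Turing machine} (ATM) $M=(Q,\Gamma,\delta,q_0,g)$ has one tape, infinite to the right. A transition $(q,a,q',b,\mu)\in\delta$ reads $a$ in state $q$, writes $b$, moves the head in direction $\mu\in\{\leftarrow,\rightarrow\}$ and enters its \emph{target} $q'$. The map $g:Q\to\{\vee,\wedge\}$ declares each state existential or universal.

\begin{definition}
A \emph{choice} for $(q,a)$ is the set of all transitions reading $a$ in $q$ if $g(q)=\wedge$, and any singleton of such transitions if $g(q)=\vee$. A \emph{derivation} is a finite tree of configurations in which the children of each node result from applying the transitions of a choice for its state and scanned symbol. It \emph{uses space} $S$ if the head stays within the first $S$ cells.
\end{definition}

We take $\Gamma=\{0,1,\#,\blank\}$, where $\blank$ is the blank. The machine \emph{accepts} $w\in\{0,1\}^*$ if there is a derivation starting in state $q_0$ on the first cell of the tape $\#w\#\blank\blank\cdots$. We assume that choices have at most two elements. We also assume that $M$ first looks for the second $\#$ and gets stuck in an existential state if it meets a blank before. These conventions cost only a constant factor in space, for space bounds that are at least linear.

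We use two classical results. If $S(\nu)\ge\nu$, every language decidable in deterministic time $2^{O(S(\nu))}$ is accepted by an ATM in space $O(S(\nu))$ \cite{CKS81}. If $T_2$ is time-constructible, $T_1(\nu)\ge\nu$ and $T_1\log T_1=o(T_2)$, then some binary language is decidable in time $O(T_2)$ but not in time $O(T_1)$ \cite{HS66}.

\section{The Reduction}

Fix an ATM $M$, a word $w$ and integers $k\ge8$ and $m\ge1$ such that
\begin{equation}\label{eq:fit}
|w|+2\le\max(k-1,m).
\end{equation}
We build a plain entailment $\pr{all}(x)\models_\cS\pr{bad}(x)$, of width $O(k)$ and with $O(m)$ rules, that simulates $M$ on $w$ in space $((k-1)!\,m)^k$. We take $\kappa=2$; further fields can be filled with $\nil$.

\subsection{Syntactic Shorthands}\label{sec:short}

Variables of a body that are not parameters are existentially quantified, and a vertical bar separates alternative bodies. The first two shorthands are adapted from \cite{EIP20}.

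\paragraph{Records.}
The \emph{record} $x\rec{t_1,\dots,t_r}$ stands for $x\mapsto(t_1,x_2)*x_2\mapsto(t_2,x_3)*\dots*x_r\mapsto(t_r,\nil)$, with fresh variables $x_2,\dots,x_r$. A body may contain several points-to atoms. Their sources will always be distinct variables, including the first parameter $x$, and every other source and every root will be reachable from $x$ through these atoms.

To restore progress and connectivity, choose a spanning tree of the atoms that witnesses this reachability. For each source $y\ne x$, introduce a predicate whose parameters are all the variables of the rule, with $y$ first. Its only rule consists of the points-to atom of $y$ and one predicate atom, original or new, for each child in the spanning tree. The original rule keeps all quantifiers and does the same for $x$. This preserves models and establishment. The number of atoms in our bodies is bounded by an absolute constant, so the translation costs a constant factor.

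\paragraph{Colors.}
The variables $\vec c=(c_1,\dots,c_k)$, called \emph{colors}, are implicit parameters of all predicates except $\pr{all}$ and $\pr{bad}$. These two quantify them and allocate them at distinct locations. Let $\Delta$ consist of the symbols of $\Gamma$ and a marked copy of each, the mark showing the position of the head. We identify the eight elements of $\Delta$ with $c_1,\dots,c_8$.

\paragraph{Timers.}
The \emph{shift} of a tuple $\vec u=(u_1,\dots,u_r)$ is $\vec u\up=(u_2,\dots,u_r,\nil)$. A list of tuples is shifted by shifting each of them. A \emph{timer} is a tuple $\vec t$ of length $k+1$, created as $[e]=(\nil,\dots,\nil,e)$ with $e$ a fresh existential variable. Let
\[
\mathrm{Stop}(x,\vec t)=x\rec{t_1}*t_1\rec{\nil}.
\]
Every rule that receives a timer will either contain $\mathrm{Stop}(x,\vec t)$ or pass the timer, unchanged or shifted once, to exactly one atom. Unfolding trees are finite and $\nil$ cannot be allocated. Therefore, \emph{in every unfolding tree, each timer $[e]$ is shifted exactly $k$ times and $e$ is allocated}.

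\paragraph{Values.}
A \emph{value} is a pair $v=(\vec s,\rho)$, where $\vec s$ is a permutation of $\vec c$ and $\rho\in\mathbb Z_m$. Let $v_0=(\vec c,0)$. The \emph{directions} $d\in[1..4]$ act on values by
\begin{align*}
v\cdot1&=((s_2,\dots,s_{k-1},s_1,s_k),\rho+1), & v\cdot2&=((s_2,s_1,s_3,\dots,s_k),\rho),\\
v\cdot3&=(\vec s,\rho+1), & v\cdot4&=((s_2,\dots,s_k,s_1),\rho),
\end{align*}
and words of directions act from left to right. The directions $1,2,3$ generate a group $G\cong S_{k-1}\times\mathbb Z_m$, which acts freely and preserves the last color $s_k$. Direction $4$ always changes the last color. All four generate $S_k\times\mathbb Z_m$, so any value is sent to any other by some word.

A predicate with a value argument stands for $m$ predicates, indexed by $\rho$, with $k$ parameters for $\vec s$. A rule for such a predicate stands for at most $m$ rules.

\subsection{Pseudo-derivations as Heaps}

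A model of $\pr{all}(x)$ will consist of $k$ doubly linked lists, called comparators, and a tree of tapes. We describe these from the bottom up.

\paragraph{Keys.}
With $d$ ranging over the directions, let
\begin{align}
\pr{list}(x,\vec u,\vec t)&\Leftarrow x\rec{u_1,y}*\pr{list}(y,\vec u\up,\vec t\up)\alt\mathrm{Stop}(x,\vec t)\\
\pr{key}(x)&\Leftarrow x\rec{c_d,y}*\pr{key}(y)\alt x\rec{\nil}\alt x\rec{y}*\pr{list}(y,\vec c,[e]).
\end{align}
A \emph{key} thus spells a word $\omega$ of directions and ends either with the \emph{wildcard} $\langle\nil\rangle$ or with the list of the $k$ colors. It \emph{matches} $v$ if it ends with the wildcard or $v\cdot\omega=v_0$. For every value there is a key that matches this value only.

\paragraph{Comparators.}
Write $\mathrm{Entry}(y)$ for $x\rec{x',l}*l\rec{x,r,f}*r\rec{l,y,f'}$, and let
\begin{align}
\pr{cmp}(x,x',b)&\Leftarrow\mathrm{Entry}(y)*\pr{key}(f)*\pr{key}(f')*\pr{cmp}(y,r,b)\\
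\pr{cmp}(x,x',b)&\Leftarrow\mathrm{Entry}(b)*f\rec{\nil}*f'\rec{\nil}*b\rec{r,\nil}.\label{r:cmpend}
\end{align}
A \emph{comparator} with ends $a,b$ is a model of $\pr{cmp}(a,\nil,b)$. It is a doubly linked list
\[
a=x_1,\ l_1,\ r_1,\ x_2,\ l_2,\ r_2,\ \dots,\ x_h,\ l_h,\ r_h,\ x_{h+1}=b,
\]
in which each $l_i$ and each $r_i$ has a key. We call $(l_i,r_i)$ an \emph{entry}. The keys of the last entry match all values. The comparator is \emph{faithful} if its other entries are in bijection with the values, and both keys of the entry of $v$ match $v$ only.

\paragraph{Tape Trees.}
Let $\vec o=(\vec a,\vec b)$ be a pair of $k$-tuples, initially the ends of the $k$ comparators. Put $\vec o^d=\vec o$ for $d\le3$ and $\vec o^4=\vec o\up$. For $J\subseteq[1..4]$, we abbreviate
\begin{align*}
\mathrm{Node}_J(\alpha,\beta)&=x\rec{\alpha,\beta,a_1,b_1,x',y_1,y_2,y_3,y_4},\quad\text{with $\nil$ in place of $y_d$ for $d\notin J$},\\
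\mathrm{Tail}&=\pr{tail}(x',\vec o,[e]),\qquad\qquad
\mathrm{Sub}_J=\Sep_{d\in J}\pr{tape}(y_d,\vec o^d).
\end{align*}
For all $J$ and all $\alpha,\beta\in\Delta$, let
\begin{align}
\pr{tail}(x,\vec o,\vec t)&\Leftarrow x\rec{a_1,b_1,y}*\pr{tail}(y,\vec o\up,\vec t\up)\alt\mathrm{Stop}(x,\vec t)\\
\pr{tape}(x,\vec o)&\Leftarrow\mathrm{Node}_J(\alpha,\beta)*\mathrm{Tail}*\mathrm{Sub}_J.
\end{align}
The models of $\pr{tape}$ are the \emph{tape trees}. Their \emph{positions} form a finite prefix-closed subset of $[1..4]^*$. Each position $\omega$ has an \emph{old symbol} $\alpha(\omega)$, a \emph{new symbol} $\beta(\omega)$, a set $J(\omega)$ of directions leading to children, and a tail. Reading the symbols in preorder gives the \emph{old word} and the \emph{new word} of the tree.

For $\tau\in\delta$ and $\gamma\in\Gamma$, let $L_{\tau,\gamma}$ be the set of words $(\alpha_1,\beta_1)\cdots(\alpha_h,\beta_h)$ with the following property: exactly one $\alpha_i$ is marked, it is the symbol read by $\tau$, and applying $\tau$ to $\alpha_1\cdots\alpha_h$ keeps the head within these $h$ cells and gives $\beta_1\cdots\beta_h$, with the mark on a symbol $\gamma$. These languages are regular. Fix a finite automaton in which $L_{\tau,\gamma}$ labels the paths from a state $\mathrm{in}(\tau,\gamma)$ to a state $\mathrm{out}(\tau,\gamma)$. Add a state $\bot$ whose only transition is a loop labeled $(\blank,\blank)$. For each $J=\{d_1<\dots<d_h\}$, each transition from $i$ to $i_0$ labeled $(\alpha,\beta)$, and all states $i_1,\dots,i_h$, let
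\begin{equation}
\pr{tape}_{i,i_h}(x,\vec o)\Leftarrow\mathrm{Node}_J(\alpha,\beta)*\mathrm{Tail}*\Sep_{j=1}^h\pr{tape}_{i_{j-1},i_j}(y_{d_j},\vec o^{d_j}).
\end{equation}
Then $\pr{tape}_{i,j}$ defines the tape trees whose preorder word of pairs labels a path from $i$ to $j$.

Let $\sigma_1\sigma_2\cdots$ be the tape $\#w\#\blank\blank\cdots$ with its first symbol marked. For $j\in[0..m]$ and all $J$, let
\begin{equation}
\pr{init}_j(x,\vec o,\vec u)\Leftarrow\mathrm{Node}_J(\blank,u_1)*\mathrm{Tail}*\theta*\Sep_{d\in J\setminus\{1\}}\pr{tape}_{\bot,\bot}(y_d,\vec o^d),
\end{equation}
where $\theta$ is $\pr{init}_{\min(j+1,m)}(y_1,\vec o,u_2,\dots,u_k,\sigma_{k+j+1})$ if $1\in J$, and is omitted otherwise. By (\ref{eq:fit}), $\sigma_i=\blank$ for $i>k+m$. So $\pr{init}_0(x,\vec o,\sigma_1,\dots,\sigma_k)$ defines tape trees of arbitrary shape with new word $\sigma_1\cdots\sigma_h\blank\cdots\blank$, where $h\ge1$ is the number of positions in $1^*$.

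\paragraph{The Left-hand Side.}
Write $\mathrm{Fork}_h$ for $x\rec{y_0,\dots,y_h}$. The set $\{\tau_1,\dots,\tau_h\}$ ranges over the choices for $(q_0,\#)$ in (\ref{r:start}). In (\ref{r:step}) it ranges over the choices for $(q',\gamma)$, where $q'$ is the target of $\tau$ and $\gamma\in\Gamma$.
\begin{align}
\pr{start}(x,\vec o)&\Leftarrow\mathrm{Fork}_h*\pr{init}_0(y_0,\vec o,\sigma_1,\dots,\sigma_k)*\Sep_{j=1}^h\pr{step}_{\tau_j}(y_j,\vec o)\label{r:start}\\
\pr{step}_\tau(x,\vec o)&\Leftarrow\mathrm{Fork}_h*\pr{tape}_{\mathrm{in}(\tau,\gamma),\mathrm{out}(\tau,\gamma)}(y_0,\vec o)*\Sep_{j=1}^h\pr{step}_{\tau_j}(y_j,\vec o)\label{r:step}\\
\pr{spine}(x,\vec u,\vec o,\vec t)&\Leftarrow x\rec{u_1,a_1,b_1,y}*u_1\rec{\nil}*\pr{cmp}(a_1,\nil,b_1)\notag\\
&\qquad{}*\pr{spine}(y,\vec u\up,\vec o\up,\vec t\up)\alt\mathrm{Stop}(x,\vec t)\label{r:spine}\\
\pr{all}(x)&\Leftarrow x\rec{y,y'}*\pr{spine}(y,\vec c,\vec o,[e])*\pr{start}(y',\vec o).\label{r:all}
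\end{align}
The spine allocates the $k$ colors and $k$ arbitrary comparators, with ends $a_i,b_i$. The predicate $\pr{start}$ allocates a tree of \emph{forks}, each of which owns a tape tree. Borrowing the term of \cite{EIP20}, we call it a \emph{pseudo-derivation}. Each fork other than the root performs a correct step of $M$, but nothing relates its old word to the new word of its parent. We use addresses to express this relation.

\begin{definition}
Write a position as $\omega=\omega_14\omega_24\cdots4\omega_j$, with $\omega_i\in[1..3]^*$. Its \emph{address} is $(v_1,\dots,v_k)$, where $v_i=v_0\cdot\omega_14\cdots4\omega_i$ for $i\le j$, and $v_i=v_j$ for $i>j$. A \emph{conflict} consists of a position $\omega$ in the tape tree of a fork and a position $\omega'$ in the tape tree of one of its children, which have the same address and satisfy $(\beta(\omega),J(\omega))\ne(\alpha(\omega'),J(\omega'))$.
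\end{definition}

\begin{lemma}\label{lem:pseudo}
(A) If some model of $\pr{all}(x)$ has no conflict, then $M$ accepts $w$.
(B) If $M$ accepts $w$ in space $((k-1)!\,m)^k$, then some model of $\pr{all}(x)$ has no conflict and only faithful comparators.
\end{lemma}
\begin{proof}
(A) Equal positions have equal addresses. By induction on the length of positions, the tape trees of a fork and of its child therefore have the same positions, and the new word of the former is the old word of the latter. Label the root fork by $q_0$ and its new word. Label each fork generated by $\pr{step}_\tau$ by the target of $\tau$ and its new word. By (\ref{r:start}) and (\ref{r:step}), this is a derivation from a tape $\sigma_1\cdots\sigma_h\blank\blank\cdots$. Such a derivation exists only if the tape contains the second $\#$. So this is the input tape of $w$.

(B) The direction $1$ has order $\mathrm{lcm}(k-1,m)$ in $G$. By (\ref{eq:fit}), the words $1^j$ with $j<|w|+2$ denote distinct elements of $G$. Extend them to a maximal prefix-closed set $F\subseteq[1..3]^*$ of words denoting distinct elements. By maximality, the set of these elements is closed under the generators, so $|F|=|G|=(k-1)!\,m$. Let
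\[
P=\{\omega_14\cdots4\omega_j\mid j\in[1..k],\ \omega_1,\dots,\omega_j\in F\}.
\]
This set is prefix-closed and $|P|\ge|F|^k$.

A position in $P$ is determined by its address $(v_1,\dots,v_k)$. Indeed, $v_i$ and $v_{i+1}$ have different last colors for $1\le i<j$ and are equal for $i\ge j$, which determines $j$. As $G$ acts freely, the equations $v_1=v_0\cdot\omega_1$ and $v_{i+1}=(v_i\cdot4)\cdot\omega_{i+1}$ then determine $\omega_1,\dots,\omega_j$.

Now encode the given derivation with one fork per configuration, giving all tape trees the set of positions $P$. The new word of a fork lists the first $|P|$ cells of its configuration and, except at the root, its old word is the new word of its parent. The root fits (\ref{r:start}) because $P$ has at least $|w|+2$ positions in $1^*$. There is no conflict, since addresses are injective on $P$. The comparators can be chosen faithful, independently of the rest.
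\end{proof}

\subsection{Encoding Conflicts as Entailment Problems}

We now define $\pr{bad}(x)$, which looks for a conflict. The following observation is used throughout. The heap of a model of $\pr{all}(x)$ is a disjoint union of records, and each field is $\nil$ or the first location of a record. If a record in a rule has such a first location as its source, it can only be satisfied by that whole record, because both chains end at their first $\nil$ link. So the rules below read such a heap record by record. In Lemmas~\ref{lem:key} and~\ref{lem:cmp}, we fix a model of $\pr{all}(x)$ and its colors.

\paragraph{Testing a Key.}
With $d$ ranging over the directions and $\vec s'$ over $\{\vec s,\vec s\up\}$, let
\begin{align}
\pr{eq}(x,v)&\Leftarrow x\rec{c_d,y}*\pr{eq}(y,v\cdot d)\alt x\rec{\nil}\\
\pr{eq}(x,(\vec s,0))&\Leftarrow x\rec{y}*\pr{list}(y,\vec s,[e])\label{r:eq}\\
\pr{ne}(x,v)&\Leftarrow x\rec{c_d,y}*\pr{ne}(y,v\cdot d)\\
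\pr{ne}(x,(\vec s,\rho))&\Leftarrow x\rec{y}*\pr{list}(y,\vec c,[e])\qquad\text{for }\rho\ne0\label{r:nerho}\\
\pr{ne}(x,(\vec s,\rho))&\Leftarrow x\rec{y}*y\rec{c_1,y'}*\pr{lag}(y',\vec c\up,\vec s,[e]\up)\label{r:neperm}\\
\pr{lag}(x,\vec u,\vec s,\vec t)&\Leftarrow x\rec{u_1,y}*\pr{lag}(y,\vec u\up,\vec s',\vec t\up)\alt x\rec{s_1,y}*\pr{list}(y,\vec u\up,\vec t\up).\label{r:lag}
\end{align}

\begin{lemma}\label{lem:key}
If the key at $f$ matches the value $v$, then it satisfies $\pr{eq}(f,v)$, and no part of the heap satisfies $\pr{ne}(f,v)$. Otherwise the same holds with $\pr{eq}$ and $\pr{ne}$ exchanged.
\end{lemma}
\begin{proof}
Both predicates must read the word $\omega$ of the key, and reach its end with the value $(\vec s,\rho)=v\cdot\omega$. Only $\pr{eq}$ has a rule for the wildcard. Suppose that the key ends with the list of colors. Rule (\ref{r:eq}) succeeds if and only if $(\vec s,\rho)=v_0$, and (\ref{r:nerho}) succeeds if and only if $\rho\ne0$.

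After (\ref{r:neperm}), the predicate $\pr{lag}$ can reach the $j$-th element of the list, for $j\ge2$, with $\vec s$ shifted any number of times between $0$ and $j-2$. It must use its second alternative at some element. So (\ref{r:neperm}) succeeds if and only if $s_i=c_j$ for some $i<j$. This fails if $\vec s=\vec c$. Otherwise it holds for the least $i$ such that $s_i\ne c_i$.
\end{proof}

\paragraph{Sharing a Comparator.}
Let $\theta$ range over $\pr{ne}(f,v)*\pr{key}(f')$ and $\pr{key}(f)*\pr{ne}(f',v)$, and let
\begin{align}
\pr{left}(x,x',v,z,z')&\Leftarrow\mathrm{Entry}(y)*\theta*\pr{left}(y,r,v,z,z')\label{r:lpass}\\
\pr{left}(x,x',v,z,z')&\Leftarrow x\rec{x',z}*z\rec{x,z',f}*\pr{eq}(f,v)\label{r:lstop}\\
\pr{right}(x,x',v,z,z')&\Leftarrow x\rec{r,x'}*r\rec{l,x,f'}*l\rec{y,r,f}\notag\\
&\qquad{}*\pr{key}(f)*\pr{key}(f')*\pr{right}(y,l,v,z,z')\label{r:rpass}\\
\pr{right}(x,x',v,z,z')&\Leftarrow x\rec{z',x'}*z'\rec{z,x,f'}*\pr{eq}(f',v).\label{r:rstop}
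\end{align}

\begin{lemma}\label{lem:cmp}
Consider a comparator with ends $a,b$, and values $v,v'$. Let
\[
\Phi=\exists z\exists z'\,.\,\pr{left}(a,\nil,v,z,z')*\pr{right}(b,\nil,v',z,z').
\]
(A) If $v=v'$, then the comparator satisfies $\Phi$.
(B) If the comparator is faithful and some part of the heap satisfies $\Phi$, then $v=v'$.
\end{lemma}
\begin{proof}
(A) Let $(z,z')$ be the first entry both of whose keys match $v$. It exists because the last entry qualifies. By Lemma~\ref{lem:key}, rule (\ref{r:lpass}) covers each earlier entry. Rule (\ref{r:rpass}) covers each later entry, and (\ref{r:lstop}) and (\ref{r:rstop}) cover what remains.

(B) By Lemma~\ref{lem:key}, $\pr{left}$ can neither stop before the entry of $v$ nor pass it. So $(z,z')$ is this entry. By (\ref{r:rstop}), the key of $z'$ matches $v'$, hence $v'=v$.
\end{proof}

Part (A) holds for every comparator. This is essential, since $\pr{all}$ does not enforce faithfulness.

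\paragraph{Sending an Address.}
Let $\vec\zeta=(\vec z,\vec z',\vec t)$ consist of two $k$-tuples and a timer. For a side $Z\in\{L,R\}$, define
\[
\chi_L=\pr{left}(a_1,\nil,v,z_1,z_1'),\qquad\chi_R=\pr{right}(b_1,\nil,v,z_1,z_1').
\]
A rule containing $\chi$ and $\vec\zeta'$ has two versions. In the \emph{active} one, $\chi=\chi_Z$ and $\vec\zeta'=\vec\zeta\up$. In the \emph{passive} one, $\chi$ is omitted and $\vec\zeta'=\vec\zeta$. For all $Z,J,\alpha,\beta$ and all $\lambda\in\Delta\times2^{[1..4]}$, let
\begin{align}
\pr{walk}^Z_\lambda(x,\vec o,v,\vec\zeta)&\Leftarrow\mathrm{Node}_J(\alpha,\beta)*\mathrm{Tail}*\mathrm{Sub}_{J\setminus\{d\}}*\pr{walk}^Z_\lambda(y_d,\vec o,v\cdot d,\vec\zeta)\label{r:w1}\\
\pr{walk}^Z_\lambda(x,\vec o,v,\vec\zeta)&\Leftarrow\mathrm{Node}_J(\alpha,\beta)*\mathrm{Tail}*\mathrm{Sub}_{J\setminus\{4\}}*\chi*\pr{walk}^Z_\lambda(y_4,\vec o\up,v\cdot4,\vec\zeta')\label{r:w2}\\
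\pr{walk}^Z_\lambda(x,\vec o,v,\vec\zeta)&\Leftarrow\mathrm{Node}_J(\alpha,\beta)*\mathrm{Sub}_J*\pr{flush}^Z(x',\vec o,v,\vec\zeta)\label{r:w3}\\
\pr{flush}^Z(x,\vec o,v,\vec\zeta)&\Leftarrow x\rec{a_1,b_1,y}*\chi*\pr{flush}^Z(y,\vec o\up,v,\vec\zeta')\label{r:f1}\\
\pr{flush}^Z(x,\vec o,v,\vec\zeta)&\Leftarrow\mathrm{Stop}(x,\vec t).\label{r:f2}
\end{align}
Rule (\ref{r:w1}) requires $d\in J\setminus\{4\}$, and (\ref{r:w2}) requires $4\in J$. Rule (\ref{r:w3}) requires $\lambda=(\beta,J)$ if $Z=L$, and $\lambda=(\alpha,J)$ if $Z=R$. In an unfolding tree of a $\pr{walk}$ atom, the instances of these five rules lie on one branch. We call the instances of (\ref{r:w2}) and (\ref{r:f1}) its \emph{ports}.

\begin{lemma}\label{lem:walk}
Every unfolding tree of $\pr{walk}^Z_\lambda(x,\vec o,v,\vec z,\vec z',[e])$ has at least $k$ ports, and exactly the first $k$ are active. The $i$-th of them calls $\pr{left}(a_i,\nil,v_i,z_i,z_i')$ if $Z=L$, and $\pr{right}(b_i,\nil,v_i,z_i,z_i')$ if $Z=R$, where $v_i$ is the value argument of its head.
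\end{lemma}
\begin{proof}
The timer forces exactly $k$ ports to be active. The pair $\vec o$ is shifted at every port, so after $k$ ports it contains only $\nil$. No later port can be active, since the root of a call is allocated. Hence the first $k$ ports are active, and both $\vec o$ and $\vec\zeta$ have been shifted $i-1$ times before the $i$-th.
\end{proof}

Suppose that such a walk starts with $v_0$ at the root of a tape tree and applies (\ref{r:w3}) at the position $\omega$. Its ports are the steps in direction $4$ along $\omega$, followed by the $k$ records of the tail of $\omega$ that precede $\mathrm{Stop}$. So the tuple $(v_1,\dots,v_k)$ of Lemma~\ref{lem:walk} is exactly the address of $\omega$.

\paragraph{The Right-hand Side.}
Define $\pr{spine}'$ as in (\ref{r:spine}), with $\pr{spine}'$ in place of $\pr{spine}$ and without the $\pr{cmp}$ atom. For $h,h'\in[0..2]$, $i\in[1..h]$ and $\lambda\ne\lambda'$, write $\mathrm{Rest}$ for $\Sep_{j\in[1..h]\setminus\{i\}}\pr{run}(y_j,\vec o)$, and let
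\begin{align}
\pr{run}(x,\vec o)&\Leftarrow\mathrm{Fork}_{h'}*\pr{tape}(y_0,\vec o)*\Sep_{j=1}^{h'}\pr{run}(y_j,\vec o)\\
\pr{find}(x,\vec o)&\Leftarrow\mathrm{Fork}_h*\mathrm{Rest}*\pr{tape}(y_0,\vec o)*\pr{find}(y_i,\vec o)\label{r:find1}\\
\pr{find}(x,\vec o)&\Leftarrow\mathrm{Fork}_h*\mathrm{Rest}*y_i\rec{y'_0,\dots,y'_{h'}}*\Sep_{j=1}^{h'}\pr{run}(y'_j,\vec o)\notag\\
&\qquad{}*\pr{walk}^L_\lambda(y_0,\vec o,v_0,\vec z,\vec z',[e])*\pr{walk}^R_{\lambda'}(y'_0,\vec o,v_0,\vec z,\vec z',[e'])\label{r:find2}\\
\pr{bad}(x)&\Leftarrow x\rec{y,y'}*\pr{spine}'(y,\vec c,\vec o,[e])*\pr{find}(y',\vec o).\label{r:bad}
\end{align}
Let $\cS$ be the set of all the rules of this section, with the shorthands expanded.

\begin{lemma}\label{lem:size}
The entailment $\pr{all}(x)\models_\cS\pr{bad}(x)$ is plain, and its width is at most $C_0k$ for an absolute constant $C_0$. For fixed $M$, it has $O(m)$ rules and size $O(km)$, and it can be built in time polynomial in $k+m$.
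\end{lemma}
\begin{proof}
Each body has a bounded number of atoms, with $O(k)$ arguments each, and the constants do not depend on $M$. Only the predicates $\pr{init}_j$ and those with a value argument give rise to a number of rules that depends on $k$ or $m$, and this number is $O(m)$. There are no equational atoms. Each body meets the reachability condition of Section~\ref{sec:short}, which gives progress and connectivity.

For establishment, an existential variable is allocated whenever it is a source, a root, or the last component of a new timer. The remaining variables are $\vec c,\vec a,\vec b$ in (\ref{r:all}) and (\ref{r:bad}), and $\vec z,\vec z'$ in (\ref{r:find2}). Both spines make exactly $k$ steps, so they allocate $\vec c$. In (\ref{r:all}), the spine calls each $\pr{cmp}(a_i,\nil,b_i)$, which allocates $a_i$ and, by (\ref{r:cmpend}), $b_i$. By Lemma~\ref{lem:walk} and rules (\ref{r:lstop}) and (\ref{r:rstop}), the first walk of (\ref{r:find2}) allocates $\vec a,\vec z$ and the second allocates $\vec b,\vec z'$. Finally, every unfolding of (\ref{r:bad}) reaches (\ref{r:find2}) with $\vec o$ unchanged.
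\end{proof}

\begin{lemma}\label{lem:conflict}
(A) A model of $\pr{all}(x)$ that has a conflict satisfies $\pr{bad}(x)$.
(B) A model of $\pr{all}(x)$ that satisfies $\pr{bad}(x)$ and has only faithful comparators has a conflict.
\end{lemma}
\begin{proof}
(A) Let $\omega,\omega'$ be a conflict, with address $(v_1,\dots,v_k)$. In (\ref{r:bad}), give $\vec c$ and $\vec o$ the values they have in (\ref{r:all}). Then $\pr{spine}'$ covers the spine and the colors. Descend by (\ref{r:find1}) to the fork of $\omega$, and apply (\ref{r:find2}) to it and to the fork of $\omega'$, with $\lambda=(\beta(\omega),J(\omega))$ and $\lambda'=(\alpha(\omega'),J(\omega'))$. Choose $z_i,z_i'$ by Lemma~\ref{lem:cmp}(A), for the $i$-th comparator and the value $v_i$. Let the walks follow $\omega$ and $\omega'$, with their first $k$ ports active and with $e,e'$ the last records of the respective tails. Their calls to $\pr{left}$ and $\pr{right}$ cover each comparator exactly once. The remaining forks, subtrees and tails are covered by $\pr{run}$, $\pr{tape}$ and $\pr{tail}$.

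(B) Take an unfolding tree of $\pr{bad}(x)$ for this model. Since $\pr{spine}'$ reads the spine, $\vec c$ and $\vec o$ have the same values as in (\ref{r:all}). Rule (\ref{r:find2}) is applied to some fork and one of its children. The two walks apply (\ref{r:w3}) at positions $\omega$ and $\omega'$ of their tape trees. Each $\mathrm{Node}_J(\alpha,\beta)$ uses the actual symbols of its node, because the colors are distinct. It also uses the actual set $J$, because $y_d$ is allocated for $d\in J$ and the field is $\nil$ otherwise. Hence
\[
(\beta(\omega),J(\omega))=\lambda\ne\lambda'=(\alpha(\omega'),J(\omega')).
\]
Let $(v_1,\dots,v_k)$ and $(v'_1,\dots,v'_k)$ be the addresses of $\omega$ and $\omega'$. By Lemma~\ref{lem:walk}, for each $i$ some part of the heap satisfies $\pr{left}(a_i,\nil,v_i,z_i,z_i')*\pr{right}(b_i,\nil,v_i',z_i,z_i')$. Lemma~\ref{lem:cmp}(B) gives $v_i=v_i'$. So $\omega,\omega'$ is a conflict.
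\end{proof}

\begin{lemma}\label{lem:entail}
If $M$ does not accept $w$, then $\pr{all}(x)\models_\cS\pr{bad}(x)$ is valid. If $M$ accepts $w$ in space $((k-1)!\,m)^k$, then it is invalid.
\end{lemma}
\begin{proof}
The first claim follows from parts (A) of Lemmas~\ref{lem:pseudo} and~\ref{lem:conflict}, and the second from their parts (B).
\end{proof}

We now let $k$ and $m$ depend on the input. The next theorem matches Theorem~\ref{thm:upper} whatever their relative growth.

\begin{theorem}\label{thm:lower}
There is a constant $C$ with the following property. Let $k(\nu)\ge5$ and $m(\nu)\ge1$ be computable in polynomial time, in unary notation, with $\max(k(\nu),m(\nu))\ge\nu$. Put
\[
T(\nu)=2^{(k(\nu)!\,m(\nu))^{k(\nu)}}.
\]
Every binary language decidable in time $T^{O(1)}$ has a polynomial-time reduction to plain entailment that maps words of length $\nu$ to entailments of width at most $Ck(\nu)$, with $O(m(\nu))$ rules and size $O(k(\nu)m(\nu))$. For some such language, the resulting entailments cannot be decided in time $O(T(\nu))$.
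\end{theorem}
\begin{proof}
Write $k=k(\nu)$ and $m=m(\nu)$. By \cite{CKS81}, the complement of the language is accepted by an ATM in space $c\,(k!\,m)^k$, for some integer constant $c\ge3$. Apply the construction with $k'=k+3$ and $m'=cm$. Then $k'\ge8$, condition (\ref{eq:fit}) holds, and $((k'-1)!\,m')^{k'}\ge c\,(k!\,m)^k$. Lemmas~\ref{lem:size} and~\ref{lem:entail} give the reduction, with $C=2C_0$.

Since $T(\nu)\ge2^\nu$, the function $T^2$ is time-constructible and the reduction runs in time $O(T)$. For the last claim, take a language decidable in time $O(T^2)$ but not in time $O(T)$.
\end{proof}

Our main result consists of the two extreme cases.

\begin{theorem}\label{thm:main}
There are constants $\varepsilon>0$, $m_0$ and $k_0$ such that the following hold, where $n$ is the size of the entailment.
\begin{enumerate}
\item PCE entailment is decidable in time $2^{2^{O(n^2\log n)}}$. It is not decidable in time $2^{2^{\varepsilon n^2\log n}}$, even for plain entailments with at most $m_0$ rules.
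\item For every fixed $K\ge k_0$, PCE entailment of width at most $K$ is decidable in time $2^{n^{O(K)}}$. It is not decidable in time $2^{n^{\varepsilon K}}$, even for plain entailments.
\end{enumerate}
\end{theorem}
\begin{proof}
The upper bounds follow from Theorem~\ref{thm:upper}, as the width and the number of rules are at most $n$.

For (1), apply Theorem~\ref{thm:lower} with $k(\nu)=\nu+5$ and $m(\nu)=1$. For large $\nu$, the hard entailments have a bounded number of rules and size $n\le c\nu$ for some constant $c$, and $T(\nu)\ge2^{2^{(\nu^2\log\nu)/2}}$. If $\varepsilon\le1/(4c^2)$, an algorithm with the stated running time would decide them in time $O(T(\nu))$.

For (2), take the constant function $k=\lfloor K/C\rfloor$ and $m(\nu)=\nu+1$, with $k_0=5C$. The hard entailments have width at most $K$ and size $n=O(\nu)$, and $T(\nu)\ge2^{\nu^k}$. So they cannot be decided in time $2^{n^{k-1}}$. It remains to note that $k-1\ge K/(2C)$.
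\end{proof}

\section{Conclusion}

We have determined the deterministic time complexity of PCE entailment up to a constant factor in the top exponent, both in terms of the size and in terms of the width and the number of rules. The result also settles the case where inputs are measured in bits. An input of $b$ bits has $O(b/\log b)$ distinct variables, and the hard entailments of Theorem~\ref{thm:main}(1) take $O(\nu\log\nu)$ bits. The complexity in this measure is therefore $2^{2^{\Theta(b^2/\log b)}}$.

The quadratic exponent arises because the two sides of an entailment may traverse a heap in different orders. Up to $\Theta(k)$ calls of the right-hand side, with $\Theta(k)$ arguments each, can then cross a single edge of the left-hand unfolding, and the comparators make all this information usable. Our comparators are doubly linked, whereas the heaps used in \cite{EIP20} are acyclic. We do not know whether the same lower bound holds for rules that generate only acyclic heaps.

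\end{document}
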